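\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{enderstheorem}{Enders' Theorem}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\oline}{\overline}

\title[A short proof of semiprojectivity for Kirchberg algebras]{A short proof of Enders' theorem on semiprojectivity for Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Enders' theorem that semiprojectivity and $KK$-semiprojectivity coincide for Kirchberg algebras.
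It rests on an elementary fact, valid for all $C^*$-algebras: the endpoint of an approximately central unitary path starting at the unit has an approximately central unitary lift, however long the path is.
\end{abstract}

\maketitle


\section{Introduction}\label{sec: 1}

A $C^*$-algebra is semiprojective if every $^*$-homomorphism from it to the limit of a sequence of quotient maps lifts to a finite stage.
This note is concerned with semiprojectivity of Kirchberg algebras, that is, of simple, separable, nuclear, purely infinite $C^*$-algebras.

Blackadar conjectured in \cite{Bla04} that, among the Kirchberg algebras satisfying the Universal Coefficient Theorem (UCT) of \cite{RS87}, the semiprojective ones are exactly those with finitely generated $K$-theory.
Work of Blackadar, Szyma\'nski (\cite{Szy02}) and Spielberg (\cite{Spi09}), based on generators and relations, settled the case of torsion-free $K_1$.
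The full conjecture was proved by Enders as a consequence of the following result, in which the UCT plays no role.

\begin{enderstheorem}[{\cite[Theorem 4.5]{End15}}]
The semiprojective Kirchberg algebras are precisely the $KK$-semiprojective ones.
\end{enderstheorem}

Enders' proof, the only one we know of, has two parts.
The first, which builds on work of Neub\"user (\cite{Neu00}), uses the classification theorem of Kirchberg and Phillips to solve the lifting problem up to asymptotic unitary equivalence.
The second and harder part turns this into an exact solution by lifting the equivalence.
There, approximately central unitary paths are lifted under an a priori bound on their length, and so they have to be shortened first.
This is done with a Basic Homotopy Lemma for Kirchberg algebras.
It requires an adaptation of a perturbation argument of Dadarlat and Elliott (\cite{DE07}), the classification of embeddings of $C(\mathbb{T})\otimes A$, the vanishing of an obstruction in $KK(SA,B)$, and Phillips' bound on exponential length (\cite{Phi02}).

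We keep Enders' strategy and show that the length of the paths is irrelevant.
A unitary path can be evaluated at $1-e$, where $e$ is taken from a quasicentral approximate unit, and this gives a lift of its endpoint with the same commutator estimate.
The Basic Homotopy Lemma and all the ingredients just listed can therefore be omitted.
The second part of the proof now uses neither $KK$-theory nor any structural assumption on the algebras.
As it also applies to non-unital algebras, the unital and stable cases can be treated together, without Blackadar's theorem on semiprojectivity of stabilizations (\cite[Theorem 4.1]{Bla04}).
Shape systems are not needed either.
The one deep input that remains is the classification theorem in the first part.

The device behind our lifting lemma is not new.
The map $\Phi$ in its proof is a form of the Connes--Higson construction (\cite{CH90}).
The closest use of it we know is by Shulman (\cite{Shu25}), who combines mapping cylinders with quasicentral approximate units to show that liftability to an \emph{asymptotic} homomorphism is invariant under homotopy.
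Closely related are the folding construction of Manuilov and Thomsen (see \cite{MT10}), which in corona algebras turns asymptotic unitary equivalence into unitary equivalence (see \cite[Section 2]{LPS25}), and the treatment of unitary paths by Gabe and Szab\'o in \cite[Section 4]{GS22}.
Our contribution is the observation that this device replaces the main technical part of Enders' proof.

Section \ref{sec: 2} contains the lifting results.
In Section \ref{sec: 3} we state the classification theorem and prove both implications of Enders' theorem.


\section{Lifting asymptotic unitary equivalences}\label{sec: 2}

Ideals are closed and two-sided, and $^*$-homomorphisms need not be unital.
We write $B^+$ for the $C^*$-algebra obtained by adjoining a new unit to $B$.

The following lemma takes the place of both Section 2 and Lemma 3.1 of \cite{End15}.
It shows that a bound on the length of the path, described as necessary in the discussion preceding the latter, is not needed.
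The idea is best seen for the restriction map $C(X,M_k)\to C(Y,M_k)$: one runs backwards through the whole path within a very thin neighbourhood of $Y$, and takes the constant value $1$ outside of it.

\begin{lemma}\label{lem: unitary}
Let $\pi\colon D\to B$ be a surjective $^*$-homomorphism between unital $C^*$-algebras, $\calF\subset D$ a finite set and $\epsilon>0$.
Let $(u_t)_{t\in[0,1]}$ be a continuous path of unitaries in $B$ with $u_0=1$ and
\[
\|[u_t,\pi(x)]\|<\epsilon\quad\text{for all}\ x\in\calF\ \text{and}\ t\in[0,1].
\]
Then there is a unitary $v\in D$ with $\pi(v)=u_1$ and $\|[v,x]\|<\epsilon$ for all $x\in\calF$.
\end{lemma}

\begin{proof}
Let $I=\ker\pi$.
By \cite[Theorem 1]{Arv77}, $I$ has an approximate unit $(e_\lambda)_{\lambda\in\Lambda}$ of positive contractions with $\|[e_\lambda,d]\|\to0$ for all $d\in D$.
Let $D_\Lambda$ be the $C^*$-algebra of bounded nets $(d_\lambda)_{\lambda\in\Lambda}$ in $D$ modulo those tending to $0$.
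Its norm is $\limsup_\lambda\|d_\lambda\|$, it contains $D$ as the constant nets, and $\pi$ induces a map $\pi_\Lambda\colon D_\Lambda\to B_\Lambda$.
The class $h\in D_\Lambda$ of $(1-e_\lambda)$ is a positive contraction satisfying
\[
[h,D]=0,\qquad hI=0,\qquad \pi_\Lambda(h)=1.
\]
By the first relation there is a unital $^*$-homomorphism
\[
\Phi\colon C([0,1],D)=C([0,1])\otimes D\to D_\Lambda,\qquad \Phi(f\otimes d)=f(h)d.
\]
By the second, $\Phi$ vanishes on $C_0((0,1],I)$, which is the kernel of the quotient map $C_0((0,1],D)\to C_0((0,1],B)$.
Hence
\begin{equation}\label{eq: norm}
\|\Phi(g)\|\leq\max_{t\in[0,1]}\|\pi(g(t))\|\quad\text{whenever}\ g(0)=0.
\end{equation}
By the third, $\pi_\Lambda(\Phi(g))=\pi(g(1))$ for elementary tensors $g$, and thus for all $g$.

Like any unitary path starting at $1$, the path $(u_t)$ lifts to a unitary $w\in C([0,1],D)$ with $w(0)=1$ (subdivide the interval and lift logarithms).
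Then $\Phi(w)$ is a unitary with $\pi_\Lambda(\Phi(w))=u_1$.
For $x\in\calF$ the function $t\mapsto[w(t),x]$ vanishes at $0$, so \eqref{eq: norm} gives
\begin{equation}\label{eq: commutator}
\|[\Phi(w),x]\|=\|\Phi([w,1\otimes x])\|\leq\max_{t\in[0,1]}\|[u_t,\pi(x)]\|<\epsilon.
\end{equation}

Represent $\Phi(w)$ by a net $(d_\lambda)$.
Since $\pi(d_\lambda)\to u_1$, we may subtract a net tending to $0$ and assume that $\pi(d_\lambda)=u_1$ for all $\lambda$.
Both $d_\lambda^*d_\lambda$ and $d_\lambda d_\lambda^*$ tend to $1$.
So $v_\lambda=d_\lambda(d_\lambda^*d_\lambda)^{-1/2}$ is defined for large $\lambda$, it is a unitary lift of $u_1$, and $\|v_\lambda-d_\lambda\|\to0$.
By \eqref{eq: commutator} we can take $v=v_\lambda$ for sufficiently large $\lambda$.
\end{proof}

\begin{definition}\label{def: aue}
Two $^*$-homomorphisms $\varphi,\psi\colon A\to B$ are asymptotically unitarily equivalent if $\psi(a)=\lim_{t\to\infty}u_t\varphi(a)u_t^*$ for all $a\in A$, where $(u_t)_{t\in[0,\infty)}$ is a continuous path of unitaries in $B^+$.
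They are strongly asymptotically unitarily equivalent if there is such a path with $u_0=1$.
\end{definition}

For unital $B$ we have $B^+\cong B\oplus\bbC$, so one may equally well take the unitaries in $B$.
The next result was obtained in \cite[Theorem 3.3]{End15} for unital maps from a restricted class of nuclear $C^*$-algebras to a unital Kirchberg algebra.
We deduce it from Lemma \ref{lem: unitary} by the same telescoping argument as is used there.

\begin{theorem}\label{thm: lifting}
Let $A$ be a separable $C^*$-algebra, $\pi\colon D\to B$ a surjective $^*$-homomorphism between arbitrary $C^*$-algebras, and let $\varphi,\psi\colon A\to B$ be strongly asymptotically unitarily equivalent $^*$-homomorphisms.
If $\varphi$ lifts to a $^*$-homomorphism $A\to D$, then so does $\psi$.
\end{theorem}

\begin{proof}
Let $\oline{\varphi}$ be a lift of $\varphi$ and let $(u_t)$ implement the equivalence, with $u_0=1$.
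Choose finite sets $\emptyset=\calF_0\subset\calF_1\subset\dots$ with dense union in $A$.
Since $u_t\varphi(a)u_t^*$ converges for every $a$, there are $0=t_0<t_1<\dots$ with $t_n\to\infty$ and
\[
\|[u_{t_n}^*u_t,\varphi(a)]\|=\|u_t\varphi(a)u_t^*-u_{t_n}\varphi(a)u_{t_n}^*\|<2^{-n}
\quad\text{for all}\ a\in\calF_n\ \text{and}\ t\geq t_n.
\]
For each $n$, apply Lemma \ref{lem: unitary} to $\pi^+\colon D^+\to B^+$, the set $\oline{\varphi}(\calF_n)$ and the path $(u_{t_n}^*u_t)_{t\in[t_n,t_{n+1}]}$.
This gives a unitary lift $v_n\in D^+$ of $u_{t_n}^*u_{t_{n+1}}$ with $\|[v_n,\oline{\varphi}(a)]\|<2^{-n}$ for $a\in\calF_n$.
The $^*$-homomorphisms
\[
\psi_n=\Ad(v_0v_1\cdots v_{n-1})\circ\oline{\varphi}\colon A\to D
\]
then satisfy $\pi\circ\psi_n=\Ad(u_{t_n})\circ\varphi$ and
\[
\|\psi_{n+1}(a)-\psi_n(a)\|=\|[v_n,\oline{\varphi}(a)]\|<2^{-n}\quad\text{for all}\ a\in\calF_n.
\]
Being contractive, they converge pointwise on all of $A$.
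The limit is a $^*$-homomorphism which lifts $\psi$.
\end{proof}


\section{Semiprojectivity for Kirchberg algebras}\label{sec: 3}

Given a $C^*$-algebra $D$ with ideals $J_1\subset J_2\subset\dots$, we put $J_\infty=\oline{\bigcup_nJ_n}$ and $D_n=D/J_n$ for $n\in\bbN\cup\{\infty\}$.
The quotient maps are denoted by $\pi_n\colon D_n\to D_\infty$.
Recall that
\begin{equation}\label{eq: limit}
\|d+J_\infty\|=\lim_{n\to\infty}\|d+J_n\|\quad\text{for all}\ d\in D.
\end{equation}

\begin{definition}[\cite{Bla85}, \cite{Dad09}]\label{def: sp}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}[(i)]
\item $A$ is semiprojective if, for all $D$ and $(J_n)$ as above, every $^*$-homomorphism $A\to D_\infty$ lifts to a $^*$-homomorphism $A\to D_n$ for some $n\in\bbN$.
\item $A$ is $KK$-semiprojective if, for all separable $D$ and all $(J_n)$, every element of $KK(A,D_\infty)$ lifts to $KK(A,D_n)$ for some $n\in\bbN$.
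\end{enumerate}
\end{definition}

A nonzero projection $p\in B$ is properly infinite if $s^*s=p\oplus p$ for some row $s\in M_{1,2}(pBp)$.
Kirchberg algebras contain nonzero projections, and all of these are properly infinite.
An element of $B$ is full if it lies in no proper ideal, and a $^*$-homomorphism is full if it maps nonzero elements to full elements.
We use the classification theorem in the following form.

\begin{theorem}[Kirchberg, Phillips]\label{thm: classification}
Let $A$ be a Kirchberg algebra.
\begin{enumerate}[(i)]
\item Let $B$ be a separable $C^*$-algebra with a full, properly infinite projection.
Then every $\kappa\in KK(A,B)$ is the class of a full $^*$-homomorphism $\beta\colon A\to B$.
If $A$ and $B$ are unital, $1_B$ is properly infinite and $\kappa_*[1_A]=[1_B]$ in $K_0(B)$, then $\beta$ can be chosen unital.
\item Let $\alpha$ be a nonzero endomorphism of $A$, unital if $A$ is unital, with $[\alpha]=[\id_A]$ in $KK(A,A)$.
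Then $\alpha$ is asymptotically unitarily equivalent to $\id_A$.
\end{enumerate}
\end{theorem}

These are special cases of Theorems A and B of \cite{Gab24}; see also \cite{Phi00} and \cite[Theorems 8.2.1 and 8.3.3]{Ror02}.
To match the hypotheses in \cite{Gab24}, note that $A$ is nuclear, that $A\cong A\otimes\calO_\infty$ (\cite{KP00}), and that $A$ is either unital or stable (\cite{Zha92}).

\begin{theorem}[Enders]\label{thm: main}
For a Kirchberg algebra $A$ the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is $KK$-semiprojective.
\item $A$ is semiprojective.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b).
Let $D$, $(J_n)$ and a $^*$-homomorphism $\sigma\colon A\to D_\infty$ be given.
We may assume that $\sigma$ is nonzero, hence injective, and identify $A$ with its image.

We begin with two routine reductions.
By \eqref{eq: limit}, every $C^*$-subalgebra $E\subset D$ satisfies $E\cap J_\infty=\oline{\bigcup_n E\cap J_n}$, because $E/(E\cap J_n)$ embeds isometrically into $D_n$.
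So we are free to replace $D$ by any $C^*$-subalgebra whose image in $D_\infty$ is $A$.
In particular, we may assume that $D$ is separable, $D_\infty=A$ and $\sigma=\id_A$.

Next, fix a nonzero projection $p\in A$, taking $p=1$ if $A$ is unital, and a row $s\in M_{1,2}(pAp)$ with $s^*s=p\oplus p$.
By \eqref{eq: limit} and functional calculus, after replacing $D$ by some $D_m$ we can lift $p$ to a projection $q\in D$.
Lift $s$ to $r\in M_{1,2}(qDq)$.
After a second such replacement we have $\|r^*r-q\oplus q\|<1$, and then the row $r(r^*r)^{-1/2}$ shows that $q$ is properly infinite.
Now replace $D$ by $qDq$ if $A$ is unital, and by the ideal generated by $q$ otherwise; the latter maps onto $A$ because $A$ is simple.
Then every $D_n$ has a full, properly infinite projection, which is its unit if $A$ is unital.

By (a), there are $n\in\bbN$ and $\kappa\in KK(A,D_n)$ with $(\pi_n)_*(\kappa)=[\id_A]$.
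If $A$ is unital, then $\kappa_*[1_A]-[1_{D_n}]$ maps to $0$ in $K_0(A)=\varinjlim K_0(D_m)$, so by increasing $n$ we can arrange that $\kappa_*[1_A]=[1_{D_n}]$.
Theorem \ref{thm: classification}(i) gives a full $^*$-homomorphism $\beta\colon A\to D_n$ with $[\beta]=\kappa$, unital if $A$ is.
The endomorphism $\alpha=\pi_n\circ\beta$ is nonzero since $\beta$ is full, and $[\alpha]=[\id_A]$.
By Theorem \ref{thm: classification}(ii), there is a continuous path $(u_t)_{t\in[0,\infty)}$ of unitaries in $A^+$ with $\Ad(u_t)\circ\alpha\to\id_A$ pointwise.

The path $(u_0^*u_t)$ shows that $\alpha$ is strongly asymptotically unitarily equivalent to the automorphism $\gamma=\Ad(u_0^*)$ of $A$.
Since $\alpha$ has the lift $\beta$, Theorem \ref{thm: lifting} provides a lift $\oline{\gamma}\colon A\to D_n$ of $\gamma$.
Then $\oline{\gamma}\circ\gamma^{-1}$ is a lift of $\id_A$, as required.

\medskip

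(b)$\Rightarrow$(a).
This implication is due to Dadarlat (\cite[Corollary 3.13]{Dad09}); we include an argument for completeness.
For a separable $C^*$-algebra $C$ put $C^\sharp=C^+\otimes\calO_\infty$.
The unital inclusion $\bbC\to\calO_\infty$ is a $KK$-equivalence (\cite{Cun81}, \cite{RS87}).
Together with split exactness this gives a surjection
\[
\rho\colon KK(A,C^\sharp)\cong KK(A,C^+)\cong KK(A,C)\oplus KK(A,\bbC)\to KK(A,C)
\]
which is natural in $C$.
Now let a separable $D$, ideals $(J_n)$ and $\kappa\in KK(A,D_\infty)$ be given.
The unit of $(D_\infty)^\sharp$ is properly infinite, so by Theorem \ref{thm: classification}(i) we have $\kappa=\rho([\sigma])$ for some $^*$-homomorphism $\sigma\colon A\to(D_\infty)^\sharp$.
Moreover, $(D_n)^\sharp=D^\sharp/(J_n\otimes\calO_\infty)$ for $n\in\bbN\cup\{\infty\}$, and $J_\infty\otimes\calO_\infty=\oline{\bigcup_nJ_n\otimes\calO_\infty}$.
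By (b), $\sigma$ therefore lifts to some $\psi\colon A\to(D_n)^\sharp$ with $n\in\bbN$.
By naturality, $\rho([\psi])\in KK(A,D_n)$ is a lift of $\kappa$.
\end{proof}

For Kirchberg algebras satisfying the UCT, $KK$-semiprojectivity amounts to finite generation of the $K$-groups (\cite[Proposition 3.14]{Dad09}).
As in \cite{End15}, Blackadar's conjecture follows.

\begin{corollary}[Enders]
Let $A$ be a Kirchberg algebra satisfying the UCT.
Then $A$ is semiprojective exactly when $K_0(A)$ and $K_1(A)$ are finitely generated.
\end{corollary}

Finally, recall that a $^*$-homomorphism $\varphi\colon A\to B$ is called semiprojective if, for all $D$, $(J_n)$ and $\sigma\colon B\to D_\infty$, the composition $\sigma\circ\varphi$ lifts to some $D_n$ with $n\in\bbN$.
Enders' closure result for such maps (\cite[Lemma 4.2]{End15}) turns out to need no hypothesis other than separability.

\begin{corollary}
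Let $A$ be separable and let $\varphi,\psi\colon A\to B$ be asymptotically unitarily equivalent $^*$-homomorphisms.
If $\varphi$ is semiprojective, then so is $\psi$.
\end{corollary}

\begin{proof}
Let $(u_t)$ be as in Definition \ref{def: aue} and let $\sigma\colon B\to D_\infty$ be given.
The map $(\sigma\circ\Ad(u_0))\circ\varphi$ lifts to some $D_n$.
It is strongly asymptotically unitarily equivalent to $\sigma\circ\psi$ via the path $(\sigma^+(u_tu_0^*))$, so $\sigma\circ\psi$ lifts to $D_n$ by Theorem \ref{thm: lifting}.
\end{proof}


\begin{thebibliography}{LPS25}

\bibitem[Arv77]{Arv77} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem[Bla85]{Bla85} B. Blackadar, \emph{Shape theory for $C^*$-algebras}, Math. Scand. 56 (1985), 249--275.

\bibitem[Bla04]{Bla04} B. Blackadar, \emph{Semiprojectivity in simple $C^*$-algebras}, in: Operator algebras and applications, Adv. Stud. Pure Math. 38, Math. Soc. Japan, 2004, 1--17.

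\bibitem[CH90]{CH90} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 101--106.

\bibitem[Cun81]{Cun81} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. 113 (1981), 181--197.

\bibitem[Dad09]{Dad09} M. Dadarlat, \emph{Continuous fields of $C^*$-algebras over finite dimensional spaces}, Adv. Math. 222 (2009), 1850--1881.

\bibitem[DE07]{DE07} M. Dadarlat and G. A. Elliott, \emph{One-parameter continuous fields of Kirchberg algebras}, Comm. Math. Phys. 274 (2007), 795--819.

\bibitem[End15]{End15} D. Enders, \emph{Semiprojectivity for Kirchberg algebras}, arXiv:1507.06091.

\bibitem[Gab24]{Gab24} J. Gabe, \emph{Classification of $\calO_\infty$-stable $C^*$-algebras}, Mem. Amer. Math. Soc. 293 (2024), no. 1461; arXiv:1910.06504.

\bibitem[GS22]{GS22} J. Gabe and G. Szab\'o, \emph{The stable uniqueness theorem for equivariant Kasparov theory}, arXiv:2202.09809.

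\bibitem[KP00]{KP00} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\calO_2$}, J. Reine Angew. Math. 525 (2000), 17--53.

\bibitem[LPS25]{LPS25} X. Li, M. Pagliero and G. Szab\'o, \emph{Corona algebras and strongly self-absorbing $C^*$-dynamics}, arXiv:2503.07515.

\bibitem[MT10]{MT10} V. Manuilov and K. Thomsen, \emph{Shape theory and extensions of $C^*$-algebras}, arXiv:1007.1663.

\bibitem[Neu00]{Neu00} B. Neub\"user, \emph{Semiprojektivit\"at und Realisierungen von rein unendlichen $C^*$-Algebren}, thesis, M\"unster, 2000.

\bibitem[Phi00]{Phi00} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. 5 (2000), 49--114.

\bibitem[Phi02]{Phi02} N. C. Phillips, \emph{Real rank and exponential length of tensor products with $\calO_\infty$}, J. Operator Theory 47 (2002), 117--130.

\bibitem[R{\o}r02]{Ror02} M. R{\o}rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002, 1--145.

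\bibitem[RS87]{RS87} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. 55 (1987), 431--474.

\bibitem[Shu25]{Shu25} T. Shulman, \emph{Homotopy lifting, asymptotic homomorphisms, and traces}, arXiv:2508.00125.

\bibitem[Spi09]{Spi09} J. Spielberg, \emph{Semiprojectivity for certain purely infinite $C^*$-algebras}, Trans. Amer. Math. Soc. 361 (2009), 2805--2830.

\bibitem[Szy02]{Szy02} W. Szyma\'nski, \emph{On semiprojectivity of $C^*$-algebras of directed graphs}, Proc. Amer. Math. Soc. 130 (2002), 1391--1399.

\bibitem[Zha92]{Zha92} S. Zhang, \emph{Certain $C^*$-algebras with real rank zero and their corona and multiplier algebras. Part I}, Pacific J. Math. 155 (1992), 169--197.

\end{thebibliography}

\end{document}
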